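\documentclass[12pt]{amsart}

\newcommand{\ts}{\medskip\noindent{\bf Proof.}$\;\;$}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\FF}{{\bf F}}
\newcommand{\PP}{{\bf P}}
\newcommand{\Km}{\operatorname{Km}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{An isogeny of $K3$ surfaces over the ground field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Geemen and Top constructed a correspondence over $\QQ$ between the $K3$
surfaces of Ahlgren, Ono and Penniston and certain Kummer surfaces, as
predicted by the Tate conjecture. We give a short proof of their theorem.
Our correspondence is the graph of a single rational map. This map is defined
over the ground field, and checking its formula comes down to an identity
between binary quadratic forms.
\end{abstract}

\maketitle

\section{The two families}

\subsection{}\label{setup}
Let $k$ be a field of characteristic $\neq2$, for instance $k=\QQ$, and let
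$t\in k$, $t\neq0,-1$. In \cite{AOP}, Ahlgren, Ono and Penniston related the
$K3$ surface $X_t$, the minimal resolution of the double plane
$$
y^2=xz(x+1)(z+1)(x+tz),
$$
to the elliptic curve
$$
E_t:\quad r^2=f(u),\qquad f(u):=(u-1)(u^2-c),\qquad c:=\frac1{t+1}.
$$
(For the two excluded values of $t$ there is no elliptic curve $E_t$.)
Let $E_t^{(t+1)}$ be the quadratic twist $(t+1)s^2=f(v)$, and put $w=rs$.
Then the Kummer surface $K_t:=\Km(E_t\times E_t^{(t+1)})$ has the affine model
$$
(t+1)w^2=f(u)f(v).
$$

Fix a prime $\ell\neq\operatorname{char}k$. We write $G_k$ for the absolute
Galois group of $k$, and $H^i(V)$ for
$H^i_{\text{\'et}}(V_{\bar k},\QQ_\ell)$. The curves on $X_t$ lying over the
six branch lines span a subspace $\QQ_\ell(-1)^{19}$ of $H^2(X_t)$, see
Lemma~\ref{lemX}. Its orthogonal complement, which has dimension $3$, is
denoted by $T_{t,\ell}$. When $X_t$ has Picard number $19$, this is the
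transcendental part of $H^2(X_t)$. On the Kummer surface, the symmetric
tensors form a three-dimensional representation
$$
\Sigma_{t,\ell}:=\Sym^2\big(H^1(E_t)\big)(\chi^{(t+1)})
\;\subset\;H^1(E_t)\otimes H^1(E_t^{(t+1)})\;\subset\;H^2(K_t),
$$
where $\chi^{(t+1)}$ is the character by which $G_k$ acts on $\sqrt{t+1}$.

For $k=\QQ$, the following is the main theorem of van Geemen and Top
\cite[Theorem~1.2]{GT}.

\subsection{Theorem}\label{main}
{\sl There is a correspondence $\Gamma_t\subset X_t\times K_t$, defined over
$k$, which induces an isomorphism of $G_k$-representations
$$
[\Gamma_t]:\;T_{t,\ell}\;\stackrel{\cong}{\longrightarrow}\;
\Sym^2\big(H^1(E_t)\big)(\chi^{(t+1)}).
$$}

\noindent
We take for $\Gamma_t$ the graph of the following map.

\subsection{Proposition}\label{map}
{\sl Put $g(u)=(u^2-c)/(u-1)$ and define functions on $K_t$ by
$$
\lambda=\frac{g(u)}{g(v)},\qquad
\mu=\frac{u-1}{v-1},\qquad
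\nu=\frac{(u-v)\big(uv+c-c(u+v)\big)}{2w}.
$$
Then the formulas
$$
x=\frac{(\lambda-1)^2}{4\lambda},\qquad
z=\frac{(\mu-1)^2}{4\mu},\qquad
y=\frac{\lambda-\lambda^{-1}}4\cdot\frac{\mu-\mu^{-1}}4\cdot\nu
$$
give a dominant rational map $\phi$ from $K_t$ to $X_t$, defined over $k$.}

\subsection{Summary.}
In Section~\ref{surfaces} we describe $T_{t,\ell}$ and $\Sigma_{t,\ell}$ as
eigenspaces of involutions that can be read off from the equations. In
Section~\ref{isogeny} we check the formulas for $\phi$. The symmetries of
these formulas force $T_{t,\ell}$ to map into $\Sigma_{t,\ell}$, and the
projection formula gives injectivity. Only basic properties of $\ell$-adic
cohomology are used, and the result of \cite{AOP} comes out as a consequence.
The argument is the same for all $t$, including those for which the Picard
number exceeds $19$.

\subsection{Previous work.}
The relation between $X_t$ and $E_t$ was found in \cite{AOP} by evaluating
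character sums. Long \cite{L} studied it with Picard--Fuchs equations, and
Asakura \cite{As} derived the isomorphism of Galois representations from
Clausen's formula, using rigid cohomology.

The correspondence in \cite{GT} is built from the quotient by a Nikulin
involution, two Cremona transformations, an identification with the Kummer
surface of a genus two Jacobian, and a splitting of that Jacobian. Three of
the steps require a quadratic extension, and they are descended by adding
conjugate graphs. Braeger, Clingher, Malmendier and Spatig \cite{BCMS}
extended the theorem to the two-parameter twisted Legendre pencil. They place
that pencil between Kummer surfaces by dominant maps defined over a finite
extension, and then find the right twists by computing pull-backs of
$2$-forms. None of these constructions is needed below. The method of
\cite{GT} also yields a map in the direction opposite to $\phi$, over a finite
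extension \cite[Proposition~1.3]{GT}. We neither use nor reprove that separate
statement.

Part of the formula for $\phi$ comes from earlier work. The function $\mu$ is
the parameter, given by Kuwata and Shioda \cite{KS}, of the elliptic fibration
$\mathcal J_6$ in Oguiso's list \cite{Og}. Its relation with the twisted
Legendre pencil, through a quadratic base change like
$z=(\mu-1)^2/4\mu$, underlies the geometric proof of a Clausen identity by
Clingher, Doran and Malmendier \cite{CDM}; see also \cite{GM}.
Identity~(\ref{key}) below comes from the classical relation between two
binary quadratic forms and their Jacobian. What we add is that $x$ can be
treated exactly like $z$, with $u-1$ replaced by $g(u)$, which is an abscissa
on a curve $2$-isogenous to $E_t$. This makes field extensions and descent
unnecessary.

\section{The $K3$ surfaces $X_t$ and $K_t$}\label{surfaces}

\subsection{The double plane.}\label{plane}
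The branch curve consists of the lines $x=0$, $x=-1$, $z=0$, $z=-1$, $x+tz=0$
and the line at infinity. As $t\neq0,-1$, it has six double points and three
triple points. The triple points are the origin and the points at infinity of
the two axes. We recall the usual resolution, as in \cite[2.1]{GT}. Blow up
these nine points. Then, over each triple point, blow up the three points
where the exceptional curve meets the strict transforms of the lines. These
$18$ blow-ups in $k$-rational points give a surface $R$ with $b_2(R)=19$. The
surface $X_t$ is a double cover $\pi:X_t\to R$, branched along the strict
transforms of the six lines and of the first exceptional curves over the
triple points.

Let $\sigma$ be the covering involution $y\mapsto-y$, and let $U\subset X_t$
be the inverse image of the complement of the six lines in $\PP^2$.

\subsection{Lemma.}\label{lemX}
{\sl The irreducible curves in $X_t\setminus U$ span the $\sigma$-invariant
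part of $H^2(X_t)$, which is isomorphic to $\QQ_\ell(-1)^{19}$. Hence
$$
T_{t,\ell}=\{\alpha\in H^2(X_t):\;\sigma^*\alpha=-\alpha\},
\qquad \dim T_{t,\ell}=3.
$$}

\ts
The invariant part is $\pi^*H^2(R)\cong\QQ_\ell(-1)^{19}$, and $H^2(R)$ is
spanned by the irreducible curves lying over the six lines. Each of these is
a component of the branch curve of $\pi$ or crosses that curve transversally,
so its inverse image in $X_t$ is irreducible. This proves the first assertion.
The rest follows because the two eigenspaces of $\sigma^*$ are orthogonal
complements and $b_2(X_t)=22$.
\qed

\subsection{The Kummer surface.}\label{kummer}
By definition $K_t=\tilde A/\{\pm1\}$, where $\tilde A$ is the blow-up of
$A=E_t\times E_t^{(t+1)}$ in its sixteen $2$-torsion points. Over $\bar k$ we
identify $E_t^{(t+1)}$ with $E_t$ by $(v,s)\mapsto(v,s\sqrt{t+1})$. The
automorphism $[1]\times[-1]$ of $A$ and the exchange of the two factors then
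induce involutions of $K_t$, namely
$$
\tau(u,v,w)=(u,v,-w),\qquad \iota(u,v,w)=(v,u,w).
$$

\subsection{Lemma.}\label{lemK}
{\sl One has
$\Sigma_{t,\ell}=\{\beta\in H^2(K_t):\;\tau^*\beta=\iota^*\beta=-\beta\}$.}

\ts
Since $-1$ acts trivially on $H^2(\tilde A)$, the K\"unneth formula gives
$$
H^2(K_t)=H^2(\tilde A)=\big(H^1(E_t)\otimes H^1(E_t^{(t+1)})\big)\oplus D,
$$
where $D$ is spanned by the two fibre classes and the sixteen exceptional
curves. The map $\tau^*$ is $-1$ on the first summand and $+1$ on $D$. On the
first summand $\iota^*(e\otimes e')=-e'\otimes e$, because classes of degree
one anticommute. Its $(-1)$-eigenspace there consists of the symmetric
tensors.
\qed

\section{The isogeny}\label{isogeny}

\subsection{Proof of Proposition~\ref{map}.}
The definitions of $x$ and $z$ give
$$
x(x+1)=\Big(\frac{\lambda-\lambda^{-1}}4\Big)^2,\qquad
z(z+1)=\Big(\frac{\mu-\mu^{-1}}4\Big)^2 .
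$$
So the equation of $X_t$ holds provided that $x+tz=\nu^2$. Put $P=uv+c$ and
$S=u+v$. Then
$$
g(u)-g(v)=\frac{(u-v)(P-S)}{(u-1)(v-1)},\qquad
(u^2-c)(v^2-c)=P^2-cS^2,
$$
and therefore
$$
x=\frac{(u-v)^2}{4f(u)f(v)}\,(P-S)^2,\qquad
z=\frac{(u-v)^2}{4f(u)f(v)}\,(P^2-cS^2).
$$
Because $(t+1)c=1$, we have the identity
\begin{equation}\label{key}
(P-S)^2+t(P^2-cS^2)=(t+1)(P-cS)^2 .
\end{equation}
Together with $f(u)f(v)=(t+1)w^2$ it gives
$$
x+tz=\frac{(u-v)^2(P-cS)^2}{4w^2}=\nu^2.
$$

On the line $u=\sqrt c$ in the $(u,v)$-plane, the nonzero function $\lambda$
vanishes, whereas $\mu$ is not constant, since $c\neq1$. Hence $\lambda$ and
$\mu$ are algebraically independent. Then so are $x$ and $z$, and $\phi$ is
dominant.
\qed

\medskip
The next lemma ensures that no cohomology class is lost at the points where
$\phi$ is undefined.

\subsection{Lemma.}\label{morphism}
{\sl The functions $\lambda$ and $\mu$ are morphisms $K_t\to\PP^1$. Hence so
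are $x\circ\phi$ and $z\circ\phi$.}

\ts
Both functions have the form $h(u)/h(v)$, with $h(u)=g(u)$ or $h(u)=u-1$. In
either case, all zeros and poles of $h$ on $E_t$ have order two and lie at
$2$-torsion points. Thus $h(u)/h(v)$ is a morphism on $A$, except at the
$2$-torsion points where $h(u)$ and $h(v)$ are both zero or both infinite.
Near such a point it is a unit times $(s_1/s_2)^{\pm2}$, where $s_1,s_2$ are
local parameters on the two factors. So it is a morphism on the blow-up
$\tilde A$. Being invariant under $-1$, it descends to $K_t$.
\qed

\subsection{Conclusion.}
We now prove Theorem~\ref{main}. Let $\Gamma_t\subset X_t\times K_t$ be the
closure of the set of points $(\phi(p),p)$. It is defined over $k$, so the
map $[\Gamma_t]:H^2(X_t)\to H^2(K_t)$ commutes with $G_k$. As $T_{t,\ell}$ and
$\Sigma_{t,\ell}$ both have dimension three, it suffices to check the
following two statements over $\bar k$.

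\medskip\noindent
{\sl The image of $T_{t,\ell}$ lies in $\Sigma_{t,\ell}$.}
The involutions $\tau$ and $\iota$ send $(\lambda,\mu,\nu)$ to
$(\lambda,\mu,-\nu)$ and $(\lambda^{-1},\mu^{-1},-\nu)$ respectively. Both
therefore fix $x$ and $z$ and change the sign of $y$, that is,
$\phi\tau=\phi\iota=\sigma\phi$. So $\Gamma_t$ is stable under
$\sigma\times\tau$ and $\sigma\times\iota$, and
$$
\tau^*\circ[\Gamma_t]=\iota^*\circ[\Gamma_t]=[\Gamma_t]\circ\sigma^* .
$$
Now apply Lemmas~\ref{lemX} and~\ref{lemK}.

\medskip\noindent
{\sl The map $[\Gamma_t]$ is injective on $T_{t,\ell}$.}
Choose a sequence of point blow-ups $b:Z\to K_t$ such that
$\psi=\phi\circ b:Z\to X_t$ is a morphism. Then $[\Gamma_t]=b_*\psi^*$.

Let $C\subset Z$ be an irreducible curve contracted by $b$. By
Lemma~\ref{morphism}, the functions $x\circ\psi$ and $z\circ\psi$ are constant
on $C$. The map $(x,z)$ has finite fibres on $U$, so $\psi(C)$ is either a
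point or a curve in $X_t\setminus U$. In both cases, every
$\alpha\in T_{t,\ell}$ satisfies
$$
\psi^*\alpha\cdot C=\alpha\cdot\psi_*C=0 .
$$
The orthogonal complement in $H^2(Z)$ of all such curves $C$ is
$b^*H^2(K_t)$. Hence $\psi^*\alpha=b^*\beta$ for some $\beta$, and applying
$b_*$ shows that $\beta=[\Gamma_t]\alpha$. If $\beta=0$, then
$$
(\deg\psi)\,\alpha=\psi_*\psi^*\alpha=0,
$$
and so $\alpha=0$, because $\psi$ is dominant. Theorem~\ref{main} is proved.
\qed

\subsection{Remark.}
Take $k=\FF_q$, let $\chi$ be its quadratic character, and put
$a=q+1-\#E_t(\FF_q)$. By the Lefschetz trace formula, Lemma~\ref{lemX} and
Theorem~\ref{main} give
$$
\#X_t(\FF_q)=1+19q+q^2+\chi(t+1)(a^2-q).
$$
This recovers the zeta function computed in \cite{AOP}.

\begin{thebibliography}{BCMS}

\bibitem[AOP]{AOP} S.~Ahlgren, K.~Ono and D.~Penniston,
{\it Zeta functions of an infinite family of $K3$ surfaces},
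Amer. J. Math. {\bf 124} (2002), 353--368.

\bibitem[As]{As} M.~Asakura,
{\it Zeta functions of certain $K3$ families: application of the formula of
Clausen}, arXiv:2109.05699.

\bibitem[BCMS]{BCMS} N.~Braeger, A.~Clingher, A.~Malmendier and S.~Spatig,
{\it Isogenies of certain $K3$ surfaces of rank $18$}, arXiv:2109.03189.

\bibitem[CDM]{CDM} A.~Clingher, C.~F.~Doran and A.~Malmendier,
{\it Special function identities from superelliptic Kummer varieties},
arXiv:1510.06435.

\bibitem[GT]{GT} B.~van Geemen and J.~Top,
{\it An isogeny of $K3$ surfaces},
Bull. London Math. Soc. {\bf 38} (2006), 209--223.
Numbering refers to the preprint of September 2003, arXiv:math/0309272.

\bibitem[GM]{GM} E.~Griffin and A.~Malmendier,
{\it Jacobian elliptic Kummer surfaces and special function identities},
arXiv:1609.00111.

\bibitem[KS]{KS} M.~Kuwata and T.~Shioda,
{\it Elliptic parameters and defining equations for elliptic fibrations on a
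Kummer surface}, arXiv:math/0609473.

\bibitem[L]{L} L.~Long,
{\it On Shioda--Inose structures of one-parameter families of $K3$ surfaces},
J. Number Theory {\bf 109} (2004), 299--318.

\bibitem[Og]{Og} K.~Oguiso,
{\it On Jacobian fibrations on the Kummer surfaces of the product of
non-isogenous elliptic curves},
J. Math. Soc. Japan {\bf 41} (1989), 651--680.

\end{thebibliography}

\end{document}
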